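\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\title{A finitary classification of Markov renewal processes\\ with finitely many holding times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Renewal processes whose jump laws have a density and exponential tails form a single finitary isomorphism class. We solve the finitary isomorphism problem at the opposite extreme, for renewal and Markov renewal processes with finitely many, possibly incommensurable, holding times. Two such processes are finitarily isomorphic if and only if they have the same entropy, the same group of return times and the same Cram\'er set. We also prove a rigidity theorem that covers singular continuous laws: if two jump laws are carried by rationally independent sets, their renewal processes are finitarily isomorphic only when the laws are equal.
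\end{abstract}

\section{Introduction}
An isomorphism between stationary processes is finitary if a bounded piece of either process can be read from a bounded, though random, piece of the other. In discrete time, finite irreducible Markov chains are finitarily isomorphic exactly when they have the same entropy and period \citep{ks1,ks2}. In continuous time, \citet{soowilkens} showed that all Poisson processes are finitarily isomorphic, and \citet{kosloffsoo} asked which renewal processes belong to this class. \citet{spinka} found the answer: those whose jump law has exponential tails and a non-singular convolution power. This leaves open the classification of the other renewal processes. To our knowledge, it was not known whether entropy suffices even when the only possible jumps are $1$ and $\sqrt2$.

We give a complete classification for finitely supported jump laws, and more generally for Markov renewal processes with finitely many holding times. Entropy does not suffice. Two further invariants are needed, one arithmetic and one of large deviation type.

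\textbf{From return times to invariants.} We use the notion of finitary coding of \citet{spinka}, in which the output must be determined exactly, and not only approximately.

\begin{definition}[Finitary isomorphism]
Let $X$ and $Y$ be stationary marked point processes on $\R$. A \textit{factor map} is a measurable map that commutes with translations and takes the law of $X$ to that of $Y$. It is \textit{finitary} if the output on $[-1,1]$ is determined by the input on $[-R,R]$, where $R$ is an almost surely finite stopping time for the filtration generated by these windows. A \textit{finitary isomorphism} is a finitary factor map with a finitary inverse.
\end{definition}

\begin{definition}[Discrete Markov renewal process]
Take a finite, strongly connected directed graph, with loops and multiple edges allowed. Give each edge $f$ a length $\ell_f>0$ and a probability $p_f>0$, the probabilities out of each vertex summing to one. Run the corresponding Markov chain in its stationary regime, spending time $\ell_f$ on the edge $f$. The times at which edges are entered, each marked by its edge, form a \textit{discrete Markov renewal process}.
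\end{definition}

Graphs with one vertex and distinct edge lengths give the renewal processes with finitely supported jump laws. For a discrete Markov renewal process $X$, let $\pi_f$ be the stationary edge frequencies, and let $T$ be the return time to a fixed vertex $o$. Define
\begin{align*}
h(X)&=\frac{\sum_f\pi_f\log(1/p_f)}{\sum_f\pi_f\ell_f},\\
\Lambda(X)&=\text{the subgroup of $\R$ generated by the lengths of closed paths},\\
D(X)&=\{\theta\in\mathrm{Hom}(\Lambda(X),\R):\E e^{\theta(T)}\leq1\}.
\end{align*}
By the formula of \citet{abramov}, $h(X)$ is the entropy of the translation flow. The group $\Lambda(X)$ is isomorphic to $\Z^d$ for some $d$, so one return time records $d$ integers, and successive returns form a random walk on $\Z^d$. We call $D(X)$ the \textit{Cram\'er set} of this walk. It does not depend on $o$; see Section \ref{sec_bound}.

\textbf{Classification in continuous time.} Our main theorem answers, for these processes, the question
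\[
\textit{When are two stationary Markov renewal processes finitarily isomorphic?}
\]

\begin{theorem}
\label{thm_main}
For discrete Markov renewal processes $X$ and $Y$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $X$ and $Y$ are finitarily isomorphic;
\item each of $X$ and $Y$ is a finitary factor of the other;
\item $h(X)=h(Y)$, $\Lambda(X)=\Lambda(Y)$ and $D(X)=D(Y)$.
\end{enumerate}
\end{theorem}

When $d=1$ the Cram\'er set is always the same half-line, and (iii) reduces to equality of entropy and period. For an example with $d=2$, write $\Pi_\mu$ for the stationary renewal process with jump law $\mu$, and take
\[
\mu=\tfrac12(\delta_1+\delta_{\sqrt2}),\qquad \nu=\tfrac12(\mu+\mu*\mu).
\]
The groups and Cram\'er sets agree, while $h(\Pi_\nu)=\frac32h(\Pi_\mu)$. Hence $\Pi_\nu$ is finitarily isomorphic to $\Pi_\mu$ with independent finite marks of entropy $\frac12\log2$ per point.

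The argument for necessity also applies to laws with infinite support, where it gives a second classification.

\begin{theorem}
\label{thm_rigid}
Let $\mu$ and $\nu$ be laws on $(0,\infty)$ with finite means, each carried by a Borel set that is linearly independent over $\mathbb{Q}$. If each of $\Pi_\mu$ and $\Pi_\nu$ is a finitary factor of the other, then $\mu=\nu$.
\end{theorem}

Thus the laws $p\delta_1+(1-p)\delta_{\sqrt2}$ lie in pairwise distinct classes, although different values of $p$ can give the same entropy. Rationally independent Cantor sets exist \citep{mycielski}, so there are also continuum many classes of atomless jump laws on $[1,2]$. We do not classify arbitrary singular laws, and that problem remains open.

The main work is the implication (iii)$\Rightarrow$(i). We mark a rare word in each process and thin the two sets of markers until they have exactly the same law. The thinning probabilities come from the quotient of the two renewal series. Equality of the Cram\'er sets cancels the dominant singularity of this quotient. The resulting gain degenerates near the boundary of the cone of possible return times, so the key estimate must be uniform up to that boundary.

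\textbf{Earlier techniques.} Passing through intermediate processes that share a renewal marker goes back to \citet{ks2} and \citet{ajr}. Independent thinning is used for this purpose by \citet{angelspinka} and \citet{spinka25}, and our length-dependent thinning is a randomized form of the loop deletion of \citet{bbg}. The invariants $\Lambda$ and $D$ are analogous to the weight groups and the beta function of a Markov chain \citep{krieger,parryschmidt,schmidt}. Those are invariants under finite expected code length, whereas here no moment assumption is made. The boundary of our cone corresponds to that of the polytope of \citet{marcustuncel}.

Section \ref{sec_inv} proves that the three invariants are necessary, and Section \ref{sec_rigid} proves Theorem \ref{thm_rigid}. Section \ref{sec_thin} shows that thinning preserves the isomorphism class once entropy is restored. Section \ref{sec_bound} contains the key estimate, and Section \ref{sec_common} uses it to finish the proof of Theorem \ref{thm_main}. Three auxiliary arguments are postponed to Section \ref{sec_details}.

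\section{Necessity of the Invariants}
\label{sec_inv}
Consider a stationary marked point process. Call the pair formed by the mark of a point and the gap following it a \textit{letter}. The process is a \textit{simply marked renewal process} if its letters are iid under the Palm measure. For a jump law $\mu$, write $m(\mu)$ for its mean and $U_\mu=\sum_{n\geq0}\mu^{*n}$ for its renewal measure. For a word $a$ of letters, write $|a|$ for the sum of its gaps.

Our first lemma says that a finitary code forces an inequality between renewal measures.

\begin{lemma}[Domination]
\label{lem_dom}
Suppose that $\Pi_\nu$ is a finitary factor of a simply marked renewal process with jump law $\mu$. Then
\[
\alpha*U_\mu\leq U_\nu
\]
for some nonzero finite measure $\alpha$ on $(0,\infty)$. If there are countably many letters, $\alpha$ can be taken to be supported at one point.
\end{lemma}

\begin{proof}
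There are an integer $n$, a Borel set $A$ of $n$-letter words with positive probability, and a Borel function $u$ on $A$ with $0<u(a)<|a|$, such that the following holds almost surely. Whenever a word $a\in A$ starts at an input point $y$, the output has a point at $y+u(a)$. This is derived from the definition in Section \ref{sec_words}. Shrinking $A$, we may assume that all its gaps lie in $[\eta,1/\eta]$ for some $\eta>0$. In the countable case we take $A$ to be a single word.

Let $\alpha_0$ be the image of the product law on $A\times A$ under
\[
(a,a')\mapsto|a|-u(a)+u(a').
\]
Consider an occurrence of $a\in A$ at $y$ and an occurrence of $a'\in A$ at $y'\geq y+|a|$. They produce two output points. The intensity of such pairs whose output points are at a distance in $B$ is $(\alpha_0*U_\mu)(B)/m(\mu)$.

Starting points of words in $A$ are $\eta$-separated, and $u\leq n/\eta$. So each output point is produced by at most $C=1+n/\eta^2$ occurrences. The intensity of all ordered pairs of output points at a distance in $B$ is $U_\nu(B)/m(\nu)$. Therefore
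\[
\frac{\alpha_0*U_\mu}{m(\mu)}\leq C^2\frac{U_\nu}{m(\nu)},
\]
and a multiple of $\alpha_0$ has the required property.
\end{proof}

\begin{proposition}
\label{prop_nec}
In Theorem \ref{thm_main}, (ii) implies (iii).
\end{proposition}

\begin{proof}
Factor maps do not increase entropy, so $h(X)=h(Y)$. Let $P$ and $Q$ be the laws of the return times in $X$ and $Y$. Cut at its visits to $o$, the process $X$ is a simply marked renewal process with countably many letters, and $\Pi_Q$ is a finitary factor of it. Lemma \ref{lem_dom} gives $c,a>0$ with
\[
cU_P(\{z\})\leq U_Q(\{z+a\})\qquad\text{for all }z.
\]
Taking $z=0$ shows that $a\in\Lambda(Y)$. The atoms of $P$ generate $\Lambda(X)$, so $\Lambda(X)\subset\Lambda(Y)$. By symmetry the groups are equal.

The integral $\int e^{\theta}dU_P$ is finite exactly when $\int e^\theta dP<1$. The displayed inequality and its counterpart therefore show that $\int e^\theta dP<1$ if and only if $\int e^\theta dQ<1$. Let $\iota$ be the inclusion of the common group in $\R$. By monotone convergence, $\theta\in D(X)$ if and only if $\int e^{\theta-\tau\iota}dP<1$ for every $\tau>0$. Hence $D(X)=D(Y)$.
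\end{proof}

\section{Rigidity on Independent Sets}
\label{sec_rigid}
Let $J\subset(0,\infty)$ be a rationally independent Borel set. Write $\langle J\rangle$ for the group it generates, and $\langle J\rangle_+$ for the set of finite sums of its elements. Each $z\in\langle J\rangle$ has a unique finite expansion $z=\sum_{y\in J}c_y(z)y$ with integer coefficients. An injective Borel map between standard Borel spaces has a Borel image and a Borel inverse \citep[Corollary 15.2]{kechris}. So both sets are Borel, and the expansion is a Borel function of $z$. \citet{quglynn} use this kind of measurable decoding of elapsed time to obstruct regeneration.

Domination rules out negative coefficients in these expansions.

\begin{lemma}[Positive expansions]
\label{lem_pos}
Suppose that $\nu(J)=1$ and $\alpha*U_\mu\leq U_\nu$, where $\alpha$ is finite and nonzero. Then $\alpha$ and $\mu$ are carried by $\langle J\rangle_+$.
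\end{lemma}

\begin{proof}
Let $Z,T_1,T_2,\dots$ be independent, with $Z$ distributed as the normalization of $\alpha$ and $T_i\sim\mu$. Almost surely
\[
S_n=Z+T_1+\dots+T_n\in\langle J\rangle_+\qquad\text{for all }n\geq0.
\]
This proves the claim for $\alpha$, and it shows that $T_1\in\langle J\rangle$ almost surely. Suppose that $T_1$ has a negative coefficient with positive probability. On that event, let $y(T_1)$ be the least $y$ with $c_y(T_1)<0$.

Assume first that $y(T_1)$ has an atom $y_0$. For large $n$, with positive probability, $c_{y_0}(Z)<n$ and $y(T_i)=y_0$ for all $i\leq n$. Then $c_{y_0}(S_n)<0$, a contradiction. If there is no atom, then $y(T_1)$ almost surely avoids the finitely many elements in the expansion of $Z$. So $S_1$ has a negative coefficient with positive probability, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rigid}]
Let $J_\mu,J_\nu\subset(0,\infty)$ be independent Borel sets carrying $\mu$ and $\nu$. By Lemmas \ref{lem_dom} and \ref{lem_pos}, $\nu$ is carried by $J=J_\nu\cap\langle J_\mu\rangle_+$. Applying the lemmas in the other direction, $\mu$ is carried by $J_\mu\cap\langle J\rangle_+$. A point of this last set is a sum of elements of $J$, each a nonempty sum of elements of $J_\mu$. Independence of $J_\mu$ allows only one summand. Hence $\mu(J)=\nu(J)=1$.

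Take a bounded Borel function $\theta$ on $J$ and extend it additively to $\langle J\rangle_+$. Integrating $e^\theta$ against $\alpha*U_\mu\leq U_\nu$ gives
\[
\int e^\theta d\alpha\;\sum_{n\geq0}\Big(\int e^\theta d\mu\Big)^n\leq\sum_{n\geq0}\Big(\int e^\theta d\nu\Big)^n.
\]
Thus $\int e^\theta d\nu<1$ implies $\int e^\theta d\mu<1$. Adding constants to $\theta$ on $J$, we get $\int e^\theta d\mu\leq\int e^\theta d\nu$ for every such $\theta$. The choice $e^\theta=1+1_B$ on $J$ gives $\mu(B)\leq\nu(B)$ for every Borel set $B$, so $\mu=\nu$.
\end{proof}

\section{Thinning}
\label{sec_thin}
We now turn to the construction of isomorphisms. A \textit{series} is a formal sum $\sum_zF(z)x^z$ with real coefficients and real exponents, having finitely many terms below any given exponent. Series form a ring, in which $1-F$ is invertible when all exponents of $F$ are positive. Inequalities and absolute values are taken coefficientwise. We identify a jump law $\rho$ with locally finite support with its series, so that $U_\rho=1/(1-\rho)$. Shannon entropy is denoted by $H$.

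A \textit{block process} is a simply marked renewal process such that:
\begin{enumerate}[label=(\roman*)]
\item the jump law $\rho$ has finite mean, has finitely many values in each bounded interval, and is not a point mass;
\item each gap length admits finitely many marks, and the letters have finite entropy.
\end{enumerate}
Its \textit{entropy rate} is the entropy of a letter divided by $m(\rho)$. By Abramov's formula this is the entropy of the flow, so isomorphisms preserve it.

The marks of a block process matter only through their entropy. For integer gaps this is a standard consequence of the methods of \citet{ks1,ks2}; see also \citet{meyerovitchspinka} and \citet{spinka25}. Section \ref{sec_fill} gives a proof for real gaps.

\begin{lemma}[Exchange of marks]
\label{lem_fill}
Block processes with the same jump law and the same entropy rate are finitarily isomorphic.
\end{lemma}

Let $0\leq q\leq\rho$ with $q\neq0$. In $\Pi_\rho$, independently keep each point with probability $q(z)/\rho(z)$, where $z$ is the gap following it. The kept points form a renewal process whose jump law $\rho'$ satisfies
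\begin{equation}
\label{eqn_thin}
\rho'=\frac{q}{1-(\rho-q)},\qquad U_{\rho'}=1+qU_\rho,\qquad m(\rho')\geq m(\rho).
\end{equation}
We call $\rho'$ a \textit{thinning} of $\rho$. If there is enough entropy to record the choices, thinning does not change the isomorphism class.

\begin{lemma}[Invariance under thinning]
\label{lem_thin}
Let $X$ be a block process with jump law $\rho$ and entropy rate
\begin{equation}
\label{eqn_sparse}
h\geq\frac{H(\rho)+\log2}{m(\rho)}.
\end{equation}
For every thinning $\rho'$ of $\rho$, the process $X$ is finitarily isomorphic to a block process with jump law $\rho'$.
\end{lemma}

\begin{proof}
Label the points of $\Pi_\rho$ as kept or discarded by the rule above. The labels add at most $\log2$ of entropy per point. By \eqref{eqn_sparse}, we can attach further independent finite marks to reach entropy rate $h$. The result is finitarily isomorphic to $X$ by Lemma \ref{lem_fill}. Now erase the discarded points, and mark each kept point by the word that runs from it to the next kept point. This is a finitary isomorphism onto a block process with jump law $\rho'$.
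\end{proof}

\section{A Uniform Coefficient Bound}
\label{sec_bound}
Throughout this section and the next, $X$ and $Y$ satisfy condition (iii) of Theorem \ref{thm_main}, with common invariants $h$, $\Lambda$ and $D$. Until the final proof we assume $h>0$, so that each graph has a vertex with at least two outgoing edges. Let $P$ and $Q$ be the return laws, and put
\[
K=\frac{U_Q}{U_P}=\frac{1-P}{1-Q}.
\]
We will bound $|K|$ by a penalized version of $U_P$. Everything is stated for $X$; the same statements hold for $Y$ with $K^{-1}$ in place of $K$.

\textbf{Cycles and tilts.} Regard $\Lambda$ as a lattice in the vector space $\Lambda\otimes\R\cong\R^d$. Linear combinations of its elements are taken in this space, and $\iota$ is the linear functional that returns their actual real value. Let $r$ be the number of vertices of $X$. Let $\phi(v)$ be the length of a fixed path from $o$ to $v$, with $\phi(o)=0$. For an edge $f$ from $v$ to $v'$, put
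\[
z_f=\phi(v)+\ell_f-\phi(v')\in\Lambda.
\]
Along a closed path, the $z_f$ add up to its length.

Let $A(\theta)$ be the matrix whose $(v,v')$ entry is the sum of $p_fe^{\theta(z_f)}$ over the edges from $v$ to $v'$. Let $\lambda(\theta)$ be its Perron eigenvalue and $\psi$ a positive right eigenvector. The tilted transition probabilities are
\[
p_f(\theta)=\frac{p_fe^{\theta(z_f)}\psi_{v'}}{\lambda(\theta)\psi_v}.
\]
The tilted chain returns to $o$ almost surely. It follows that $\E e^{\theta(T)}$ is less than, equal to or greater than $1$ according as $\lambda(\theta)$ is. In particular $D=\{\lambda\leq1\}$. If $\pi_f(\theta)$ are the stationary edge frequencies of the tilted chain, then
\[
\nabla\log\lambda(\theta)=\sum_f\pi_f(\theta)z_f.
\]
This vector is nonzero because $\iota$ is positive on it. So $\Gamma=\{\lambda=1\}$ is the boundary of $D$, and it is the same for $X$ and $Y$.

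Let $\cC$ be the convex cone generated by the lengths of the simple cycles. For a simple cycle $\gamma$ with probability $p(\gamma)$ and length $\ell(\gamma)$,
\begin{equation}
\label{eqn_cycle}
p(\gamma)e^{\theta(\ell(\gamma))}=\prod_{f\in\gamma}\lambda(\theta)p_f(\theta)\leq1,\qquad\theta\in D.
\end{equation}
Hence $D+\zeta\subset D$ forces $\zeta\leq0$ on $\cC$, and the converse is clear from the definition of $D$. So $D$ determines $\cC$, and $X$ and $Y$ have the same cone. In particular $K$ is supported in $\cC\cap\Lambda$.

\textbf{Rare words.} A \textit{loop} is a path from $o$ to $o$ with no intermediate visit to $o$. The successive loops of the chain are iid. Choose distinct loops $u_1,\dots,u_s$, with $s\geq2$, that together use every edge. Let $g\in\Lambda$ be their total length, and put
\[
W_M=u_1^Mu_2^M\cdots u_s^M,\qquad w_M=p(W_M)x^{Mg}.
\]
As a word in loops, $W_M$ has no proper prefix that is also a suffix, so its occurrences cannot overlap. For $0<\varepsilon<1$ we claim that
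\begin{equation}
\label{eqn_V}
V_{M,\varepsilon}:=\frac1{1-P+\varepsilon w_M}=\sum_up(u)(1-\varepsilon)^{\mathrm{occ}(u)}x^{\ell(u)}.
\end{equation}
Here $u$ runs over the closed paths at $o$, and $\mathrm{occ}(u)$ counts the occurrences of $W_M$. To see this, expand $(1-\varepsilon)^{\mathrm{occ}(u)}$ as a sum over sets of occurrences. Each term is a concatenation of single loops and of selected copies of $W_M$, each selected copy carrying the factor $-\varepsilon$.

A \textit{circulation} is a vector $k=(k_f)$ of nonnegative numbers with equal inflow and outflow at every vertex. Equivalently, it is a nonnegative combination of simple cycles. Its \textit{displacement} is $\sum_fk_fz_f\in\cC$. The edge counts of $u_1\cdots u_s$ form a circulation $k^0\geq1$ with displacement $g$. Since $k^0$ is strictly positive, it is a combination of all the simple cycles with positive coefficients. Hence $g$ is an interior point of $\cC$.

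Real circulations can be rounded to paths at a bounded cost.

\begin{lemma}[Rounding]
\label{lem_round}
There is an integer $M_0$ with the following property. Let $k^*$ be a circulation with displacement $z\in\Lambda$, and let $j>M_0$ be an integer. Then some closed path at $o$ has length $z+jg$ and edge counts $k$ satisfying
\[
j-M_0\leq k_f-k_f^*\leq jk_f^0+M_0\qquad\text{for all }f.
\]
Consequently, if $y,g^*\in\Lambda$ and $g^*$ is interior to $\cC$, then $jg^*-y$ is the length of a closed path at $o$ for all large $j$.
\end{lemma}

\begin{proof}
Write $k^*$ as a nonnegative combination of simple cycles and round the coefficients down. The displacement lost is a lattice point in a fixed bounded set. The cycle lengths generate $\Lambda$, so this loss can be restored by an integer combination of simple cycles with bounded coefficients. We obtain a balanced integer vector with displacement $z$ whose entries are within a constant $M_0$ of those of $k^*$. After adding $jk^0$ all entries are positive, and Euler's theorem supplies the path.

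For the last claim, $jg^*-y-(M_0+1)g$ lies in $\cC$ when $j$ is large. It is therefore the displacement of a circulation, and the first claim applies.
\end{proof}

For $\theta\in\Gamma$, let $\delta(\theta)=\min_fp_f(\theta)$. The next lemma quantifies the cancellation in $K$. Its proof is in Section \ref{sec_upper}.

\begin{lemma}[Cancellation]
\label{lem_upper}
There are constants $c,C>0$ and an integer $L\geq r$ such that, for all $\theta\in\Gamma$ and $z\in\cC\cap\Lambda$,
\begin{align}
|K(z)|&\leq2e^{-\theta(z)},\label{eqn_U1}\\
|K(z)|&\leq C\delta(\theta)^{-L}\exp\big(-\theta(z)-c\,\delta(\theta)^L\iota(z)\big).\label{eqn_U2}
\end{align}
\end{lemma}

The gain in \eqref{eqn_U2} disappears when $\delta(\theta)$ is small. In that case some edge is rare, and inserting a few extra copies of it multiplies the number of paths by a power of their length. The two effects together cover the whole cone.

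\begin{proposition}[Uniform bound]
\label{prop_bound}
There is $a\in\Lambda$ such that, for every sufficiently large $M$, there is $C_M<\infty$ with
\[
x^a|K|\leq C_MV_{M,1/2}.
\]
\end{proposition}

\begin{proof}
Let $b$ be the number of vertices plus the number of edges. Put
\[
j=M_0+2Lrb,\qquad a=(j+1)g.
\]
Fix $z\in\cC\cap\Lambda$. The constants below do not depend on $z$.

\textit{Choice of tilt.} The point $z+g$ is a combination of all the cycle lengths with positive coefficients. By \eqref{eqn_cycle}, the superlevel sets of $\theta\mapsto\theta(z+g)$ in $D$ are compact. So this function attains its maximum over $D$, at some $\theta\in\Gamma$, and
\[
z+g=N\sum_f\pi_f(\theta)z_f\qquad\text{for some }N>0.
\]
Applying $\iota$ shows that $N$ is comparable to $\iota(z+g)$. Write $\delta=\delta(\theta)$ and $k^*=N\pi(\theta)$. Lemma \ref{lem_round} gives an integer circulation $k$ with displacement $z+a$ and
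\begin{equation}
\label{eqn_kk}
2Lrb\leq k_f-k^*_f\leq C\qquad\text{for all }f.
\end{equation}
In particular $V_{M,1/2}(z+a)>0$. Only finitely many $z$ have $N$ below a given bound, so we may assume that $N$ is large.

Let $n=\sum_fk_f$, so that $N\leq n\leq2N$. Let $v(f)$ be the initial vertex of $f$, let $k_v$ be the outflow at $v$, and put
\[
\kappa=\min_f\frac{k_f}{k_{v(f)}}\leq\frac12.
\]

\textit{Counting paths.} Fix a spanning tree directed towards $o$. At each vertex, list the outgoing edges with multiplicities $k_f$ in any order, except that at $v\neq o$ the last entry must be the tree edge. Start at $o$, and always leave a vertex by the next unused entry of its list. This gives a closed path that exhausts all the lists, and different lists give different paths \citep{best}.

The condition on the last entry costs a factor of at most $n$ at each vertex. By the usual entropy bound for multinomial coefficients, these paths have total probability at least $(n+1)^{-b}e^{-\Phi(k)}$, where
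\[
\Phi(k)=\sum_fk_f\log\frac{k_f}{k_{v(f)}p_f}.
\]
The eigenvector terms cancel along a circulation, so $\Phi(k^*)=\theta(z+g)$. By \eqref{eqn_cycle}, this is at most $\theta(z)+C$. Convexity of $\Phi$ and \eqref{eqn_kk} now give
\[
\Phi(k)\leq\Phi(k^*)+\sum_f(k_f-k_f^*)\log\frac{k_f}{k_{v(f)}p_f}\leq\theta(z)+2Lrb\log\kappa+C.
\]

\textit{Counting occurrences.} Choose the lists uniformly at random. Let $f_0$ attain $\kappa$, and let $v_0=v(f_0)$. The exits of $W_M$ from $v_0$ form a string containing $f_0$ at least $M$ times. Distinct occurrences of $W_M$ give disjoint occurrences of this string in the list at $v_0$. At most one of them contains the last entry. At any other position, the string occurs with probability at most
\[
\Big(\frac{k_{f_0}}{k_{v_0}-1}\Big)^M\leq(3\kappa/2)^M,
\]
since $k_{v_0}\geq3$. So the expected number of occurrences is at most $1+n(3\kappa/2)^M$. All our paths have the same probability under the chain. Hence \eqref{eqn_V} and Jensen's inequality yield
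\begin{equation}
\label{eqn_lower}
V_{M,1/2}(z+a)\geq cN^{-b}\kappa^{-2Lrb}\exp\big(-\theta(z)-2N(3\kappa/2)^M\big).
\end{equation}

We need one more observation. Some vertex has outflow at least $n/r$, and every edge ends a path of at most $r$ edges starting from that vertex. The same applies to $k^*$, so
\begin{equation}
\label{eqn_flow}
k_f\geq n\kappa^r/r,\qquad k_f^*\geq N\delta^r/r\qquad\text{for all }f.
\end{equation}

\textit{Case 1: $\delta^L\leq N^{-1/2}$.} An edge attaining $\delta$ has $k_f/n\leq\delta+C/N$. By \eqref{eqn_flow}, $\kappa\leq CN^{-1/(2Lr)}$. For $M\geq2Lr$, the bound \eqref{eqn_lower} then gives $V_{M,1/2}(z+a)\geq c_Me^{-\theta(z)}$, and \eqref{eqn_U1} finishes this case.

\textit{Case 2: $\delta^L>N^{-1/2}$.} Since $L\geq r$, \eqref{eqn_flow} gives $k_f^*\geq\sqrt N/r$ for all $f$. For large $N$ we therefore have $k^*\leq k\leq2k^*$, and so $\kappa\leq2\delta$. From \eqref{eqn_U2},
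\[
|K(z)|\leq C\sqrt N\exp\big(-\theta(z)-c_0\delta^LN\big)
\]
with $c_0>0$ independent of $M$. For all sufficiently large $M$,
\[
2N(3\kappa/2)^M\leq2N(3\delta)^L(3/4)^{M-L}\leq\tfrac12c_0\delta^LN.
\]
Together with \eqref{eqn_lower}, this gives
\[
\frac{|K(z)|}{V_{M,1/2}(z+a)}\leq CN^{b+1/2}e^{-c_0\sqrt N/2},
\]
which is bounded in $N$.
\end{proof}

\section{A Common Thinning}
\label{sec_common}
We use Proposition \ref{prop_bound} through the following consequence. After a shift, a less heavily penalized series absorbs multiplication by $|K|$.

\begin{lemma}[Absorption]
\label{lem_absorb}
Let $M$ be sufficiently large, let $0<\varepsilon\leq1/4$, and let $g^*\in\Lambda$ be interior to $\cC$. For every sufficiently large $j$ there is $c>0$ with
\[
c\,x^{jg^*}|K|V_{M,\varepsilon}\leq w_MV_{M,\varepsilon}.
\]
\end{lemma}

\begin{proof}
Write $V=V_{M,\varepsilon}$. The identity
\[
V-V_{M,1/2}=(\tfrac12-\varepsilon)w_MV_{M,1/2}V
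\]
gives $w_MV_{M,1/2}V\leq4V$. By Proposition \ref{prop_bound}, it follows that $x^{a+Mg}|K|V\leq CV$.

For large $j$, Lemma \ref{lem_round} provides a closed path at $o$ of length $y=jg^*-a-2Mg$. Appending it to another closed path creates a bounded number of new occurrences of $W_M$. So \eqref{eqn_V} gives $x^yV\leq C'V$. Combining the two inequalities, we get $x^{jg^*}|K|V\leq CC'x^{Mg}V$.
\end{proof}

Let $\rho_M$ be the law of the time between the starts of successive occurrences of $W_M$ in $X$. Primes denote the corresponding objects for $Y$. Because occurrences do not overlap,
\begin{equation}
\label{eqn_marker}
U_{\rho_M}=1+w_MU_P,\qquad U_{\rho'_{M'}}=1+w'_{M'}U_Q.
\end{equation}

\begin{proposition}[Common thinning]
\label{prop_common}
There are arbitrarily large $M$ and $M'$, and jump laws $F$ and $G$, such that $F$ is a thinning of $\rho_M$, and $G$ is a thinning of both $F$ and $\rho'_{M'}$.
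\end{proposition}

\begin{proof}
Fix a large integer $i$, and write $V'=V'_{i,1/4}$. Apply Lemma \ref{lem_absorb} to $Y$ with $g^*=g$. For any large $M$, we get $\varepsilon\in(0,1/4]$ such that
\[
\varepsilon w_M|K^{-1}|V'\leq\tfrac14w_i'V'.
\]
Thus the series
\[
E=\big(\tfrac14w_i'-\varepsilon w_MK^{-1}\big)V'
\]
is nonnegative, and all its exponents are positive.

Let $F$ be the thinning of $\rho_M$ in which each point is kept with probability $\varepsilon$. By \eqref{eqn_thin} and \eqref{eqn_marker},
\[
U_F=1+\varepsilon w_MU_P,\qquad F=1-\frac1{U_F}=\varepsilon w_MV_{M,\varepsilon}.
\]
Put $R=U_Q/U_F$. On the one hand,
\[
\frac1R=1-Q+\varepsilon w_MK^{-1}=\frac{1-E}{V'},
\]
so $R=V'\sum_{n\geq0}E^n$ is nonnegative and nonzero. On the other hand, $R=KV_{M,\varepsilon}$.

Now apply Lemma \ref{lem_absorb} to $X$ with $g^*=g'$. For any large $M'$, we get $\varepsilon'\in(0,1)$ such that
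\[
0\leq q:=\varepsilon'w'_{M'}R\leq\varepsilon'w'_{M'}|K|V_{M,\varepsilon}\leq F.
\]
Let $G$ be the thinning of $F$ defined by $q$. Then
\[
U_G=1+qU_F=1+\varepsilon'w'_{M'}U_Q.
\]
This is also the renewal series obtained from $\rho'_{M'}$ by keeping each point with probability $\varepsilon'$. A renewal series determines its jump law, so $G$ is a thinning of $\rho'_{M'}$.
\end{proof}

It remains to check that the rare words leave enough entropy for these thinnings.

\begin{proof}[Proof of Theorem \ref{thm_main}]
Clearly (i) implies (ii), and (ii) implies (iii) by Proposition \ref{prop_nec}. Assume (iii). If $h=0$, both graphs are single cycles. They have the same length because the groups agree, and matching the visits to the base vertices gives the isomorphism.

Suppose $h>0$. The functional $\iota$ is positive on $\cC\setminus\{0\}$, so the sum of $(1+\iota(z))^{-d-1}$ over $\cC\cap\Lambda$ is finite. By the inequalities of Gibbs and Jensen, every law $\rho$ on this set satisfies
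\[
H(\rho)\leq C+(d+1)\log(1+m(\rho)).
\]
Hence there is $m_0$ such that \eqref{eqn_sparse} holds whenever $m(\rho)\geq m_0$.

Take $M$ and $M'$ from Proposition \ref{prop_common}, so large that $W_M$ and $W'_{M'}$ have length at least $m_0$. Then $\rho_M$, $F$ and $\rho'_{M'}$ all satisfy \eqref{eqn_sparse}. Cut $X$ at the starts of the occurrences of $W_M$, and mark each cut by the path to the next one. This is a finitary isomorphism onto a block process with jump law $\rho_M$. Two applications of Lemma \ref{lem_thin} show that $X$ is finitarily isomorphic to a block process with jump law $G$. Cutting $Y$ at $W'_{M'}$ and applying the lemma once gives the same conclusion for $Y$. Both block processes have entropy rate $h$, so Lemma \ref{lem_fill} yields (i).
\end{proof}

\section{Technical Details}
\label{sec_details}

\subsection{The words in Lemma \ref{lem_dom}}
\label{sec_words}
Choose $t>1$ such that, with positive probability, the coding radius is at most $t$ and the output has a point in $[-1,1]$. This event is determined by the input on $[-t,t]$, and so is the leftmost such output point. Let $y$ be the last input point before $-t$. Let $a$ be the word running from $y$ to the first input point after $t$. The pair $(y,a)$ determines the input on $[-t,t]$.

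We thus obtain an integer $n$, a Borel set $B$ of such pairs with $n$-letter words, and a Borel function $\beta$ on $B$, with two properties. The event $(y,a)\in B$ has positive probability. On this event the output almost surely has a point at $\beta(y,a)\in(y,y+|a|)$.

Let $\mathbb{P}^0$ be the Palm measure of the input, and let $a_0$ be the $n$-letter word starting at the origin. By Campbell's formula and equivariance,
\begin{gather*}
\int\mathbb{P}^0\big((y,a_0)\in B\big)\,dy>0,\\
\int\mathbb{P}^0\big((y,a_0)\in B,\ \text{no output point at }\beta(y,a_0)-y\big)\,dy=0.
\end{gather*}
Fix $y$ for which the first integrand is positive and the second is zero. Then $A=\{a:(y,a)\in B\}$ and $u(a)=\beta(y,a)-y$ have the required property at the origin, $\mathbb{P}^0$-almost surely. Hence they have it almost surely at every input point.

\subsection{Proof of Lemma \ref{lem_fill}}
\label{sec_fill}
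We use the theorem of \citet{ks1} that two iid sequences with finite alphabets and equal entropy are finitarily isomorphic. Work under the Palm measure, with points indexed by $\Z$ and gaps $\mathbf{T}=(T_i)$ iid with law $\rho$. All the maps below fix $\mathbf{T}$, commute with the index shift, and are finitary in both directions. They therefore induce finitary isomorphisms of the point processes.

A \textit{site set} is a shift-equivariant set $S=S(\mathbf{T})\subset\Z$ of positive density, such that finitely many gaps almost surely decide whether $0\in S$. Subdivide $[0,1]$ repeatedly in the proportions $\rho$, and use $T_i,T_{i+1},\dots$ to select nested intervals. Since $\rho$ is not a point mass, they shrink to a uniform random variable $\omega_i$. For each nondegenerate interval $I\subset[0,1]$, the set $S(I)=\{i:\omega_i\in I\}$ is a site set of density $|I|$.

Write $[S,\sigma]$ for the process consisting of $\mathbf{T}$ and of conditionally iid marks on $S$ with finite law $\sigma$. We claim that $[S,\sigma]$ and $[S',\sigma']$ are isomorphic, in the sense above, whenever
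\begin{equation}
\label{eqn_trade}
\mathrm{dens}(S)H(\sigma)=\mathrm{dens}(S')H(\sigma')>0.
\end{equation}

\textit{Equal densities.} Two jointly stationary and ergodic subsets of $\Z$ with equal densities can be matched finitarily, as in \citet{meshalkin}. Match their common points to themselves. Read the remaining points of the two sets as opening and closing brackets, and pair them in the usual way. An unmatched opening bracket cannot precede an unmatched closing one. By ergodicity, at most one kind is left unmatched. The matched brackets of the two kinds have equal densities, so none is left unmatched.

If $S$ and $S'$ have equal densities, we move the marks along this matching and then apply the Keane--Smorodinsky code along $S'$.

\textit{Nearby densities.} Suppose that the densities are $t$ and $(1+\eta)t$, where $0<\eta<1$ and $H(\eta,1-\eta)\leq H(\sigma')$. By the previous case, we may assume $S=S([0,t))$ and $S'=S([0,(1+\eta)t))$. Choose a finite law $\sigma_0$ with
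\[
H(\sigma_0)=H(\sigma')-H(\eta,1-\eta).
\]
Consider a mark made of a Bernoulli$(\eta)$ flag, an independent sample from $\sigma_0$, and, only if the flag is $1$, an independent sample from $\sigma'$. Its entropy is $(1+\eta)H(\sigma')=H(\sigma)$, so we can recode the marks on $S$ into this form.

The flagged sites have density $\eta t$, as does $S'\setminus S$. Match these two sets, and move the $\sigma'$-samples to $S'\setminus S$. The matching depends only on $\mathbf{T}$ and the flags, so the moved samples remain iid given everything else. The marks left on $S$ are iid with entropy $H(\sigma')$, and we recode them to have law $\sigma'$. Each step can be reversed finitarily.

\textit{General densities.} Interpolate between the two densities in finitely many steps of ratio close to one, keeping the product in \eqref{eqn_trade} fixed. The intermediate entropies are at least $\min(H(\sigma),H(\sigma'))$, so the previous case applies to each step. This proves the claim.

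Now consider a block process in which a gap of length $z$ has mark law $\sigma_z$. Put
\[
H_*=\sum_z\rho(z)H(\sigma_z)=h\,m(\rho)-H(\rho).
\]
If $H_*=0$, the marks are functions of the gaps and the lemma is immediate. Otherwise, fix a finite law $\sigma_*$ with entropy $H_*$. Partition $[0,1]$, up to a null set, into intervals $I_z$ of lengths $\rho(z)H(\sigma_z)/H_*$. For each $z$ with $H(\sigma_z)>0$, use the claim to convert $[\{i:T_i=z\},\sigma_z]$ into $[S(I_z),\sigma_*]$.

Each conversion reads only $\mathbf{T}$ and its own marks. Each site lies in at most one source set and in exactly one target set, so the combined map and its inverse are finitary. Its output is $\mathbf{T}$ with independent iid $\sigma_*$-marks at all sites. This process depends only on $\rho$ and $h$, which proves the lemma.\qed

\subsection{Proof of Lemma \ref{lem_upper}}
\label{sec_upper}
For $\theta\in\Gamma$, both $e^\theta P$ and $e^\theta Q$ are probability laws. In particular $e^{\theta(z)}U_Q(z)\leq1$, as it is the probability of a renewal at $z$. Since $K=(1-P)U_Q$, this gives \eqref{eqn_U1}.

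For \eqref{eqn_U2}, fix a basis of $\Lambda$ and read $x^z$ as a Laurent monomial in $\xi\in(\mathbb{C}\setminus\{0\})^d$. Write $\log|\xi|$ for the vector of logarithms of the moduli. Let $A(\xi)$ be the matrix of Laurent polynomials obtained by replacing $e^{\theta(z_f)}$ with $\xi^{z_f}$, and let $A^o$ be $A$ without the row and column of $o$. If $\log|\xi|\in D$, then $A^o(|\xi|)$ has spectral radius less than one, by irreducibility. So $P$ converges absolutely near $\xi$, and there
\[
1-P=\frac{\det(I-A)}{\det(I-A^o)}.
\]
The same holds for $Q$. Hence $(1-P)/(1-Q)=B_1/B_2$ for coprime Laurent polynomials $B_1$ and $B_2$.

\textit{The denominator has no zero with $\log|\xi|\in D$.} We first show that the quotient is holomorphic near any such $\xi$. This is clear if $Q(\xi)\neq1$. If $Q(\xi)=1$, then $Q(|\xi|)=1$ and $\xi^z>0$ for every atom $z$ of $Q$. These atoms generate $\Lambda$, so $\xi$ is positive and $\log\xi\in\Gamma$.

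At such a point $1-Q$ has nonzero gradient. We can therefore take $1-Q$ as one of a system of local holomorphic coordinates in which the real points are those with real coordinates. Since $X$ and $Y$ share $\Gamma$, the function $1-P$ vanishes at the nearby real zeros of $1-Q$. It then vanishes at the nearby complex zeros too, and the quotient is holomorphic.

If $B_2(\xi)$ were zero, $B_1$ would now vanish on the zero set of $B_2$ near $\xi$, which has dimension $d-1$. This is impossible for coprime polynomials.

\textit{A quantitative bound.} A continuous semialgebraic function on a closed semialgebraic subset of a Euclidean space is bounded by a polynomial in the norm \citep[Proposition 2.6.2]{bcr}. We apply this to $1/|B_2|$ on
\[
\{(\xi,\xi^{-1}):\log|\xi|\in\Gamma\}.
\]
This set is closed. It is semialgebraic because the condition says that $A(|\xi|)$ has a positive fixed vector.

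Let $\theta\in\Gamma$ and $\delta=\delta(\theta)$. By \eqref{eqn_cycle}, every simple cycle satisfies $\delta^r\leq p(\gamma)e^{\theta(\ell(\gamma))}\leq1$. Since the cycle lengths span, $\|\theta\|\leq C(1+\log(1/\delta))$. Consequently there is an integer $L_1$, independent of $\theta$, with the following two properties:
\begin{enumerate}[label=(\roman*)]
\item $|B_2|\geq c\delta^{L_1}$ on the torus $\log|\xi|=\theta$;
\item for $0\leq\tau\leq1$, both $B_1$ and the derivative of $B_2$ in $\tau$ are at most $C\delta^{-L_1}$ in modulus on the torus $\log|\xi|=\theta+\tau\iota$.
\end{enumerate}
Put $\tau_0=c'\delta^{2L_1}$ with $c'>0$ small. Then $|B_2|\geq\frac12c\delta^{L_1}$ on these tori for $0\leq\tau\leq\tau_0$.

\textit{Shifting the contour.} We have shown that $B_2$ has no zero on the tori $\log|\xi|=\theta+\tau\iota$ with $\tau\leq\tau_0$. By Cauchy's theorem, the average of $\xi^{-z}B_1/B_2$ over such a torus does not depend on $\tau$. For $\tau<0$, the series $(1-P)\sum_nQ^n$ converges absolutely on the torus, so the average equals $K(z)$. Evaluating it at $\tau=\tau_0$ gives
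\[
|K(z)|\leq C\delta^{-2L_1}\exp\big(-\theta(z)-c'\delta^{2L_1}\iota(z)\big).
\]
This is \eqref{eqn_U2} with $L=\max(2L_1,r)$.\qed

\end{document}
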